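\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{\mathrm F}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Beyond the Orthoplex Bound: The Order of the Optimal Packing Correlation for Spherical Codes of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
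Let \(\rho^{\ast}_{M,n}\) be the least possible maximal correlation of \(M\) unit vectors in \(\R^n\). Rankin found this number for \(M\le2n\) in 1955. For \(M=2n+k\), the published bounds leave gaps that grow as powers of \(n\). We determine the order of \(\rho^{\ast}_{2n+k,n}\) for every \(k\) up to any fixed power of \(n\):
\[
 n\rho^{\ast}_{2n+k,n}\asymp
 \min\{k^{1/2},n^{1/4}\}+\min\{k^{1/3},n^{1/3}\}+\min\{k/n,n^{1/2}\}.
\]
Thus the square-root upper bound of Bukh and Cox has the right order only up to \(k\asymp n^{1/2}\), the cube-root lower bound of Balla has the right order for \(n^{3/4}\le k\le n\), and a plateau lies between them.

The plateau comes from a two-scale deformation of the cross-polytope. Each antipodal pair is shifted off the origin, so that most correlations rise slightly while a sparse set of them falls much further. The resulting room lets the axes fit into fewer dimensions. A localization theorem shows that no code can profit in this way when its correlations are below a small multiple of \(n^{-3/4}\).

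The matrices used in the deformation also give binary linear codes that asymptotically attain Levenshtein's cubic bound at every size exponent in \([4/3,3/2)\).
\end{abstract}

\begin{IEEEkeywords}
Spherical codes, orthoplex bound, cross-polytope, Levenshtein bound, Plotkin range, frame potential, character sums.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

\IEEEPARstart{E}{nlarging} a biorthogonal signal set poses two linked problems. How much correlation must be accepted in order to add \(k\) codewords to the \(2n\) vertices of the cross-polytope in \(\R^n\)? And for how large a \(k\) must a good code still resemble a cross-polytope? The first is the spherical packing problem just past the range solved by Rankin \cite{Rankin}. It also has an operational meaning. On the AWGN channel, the best high-SNR error exponent of \(M\) equal-energy signals is \(n(1-\rho^{\ast}_{M,n})/4\) \cite{Zlatanov}, so \(n\rho^{\ast}_{2n+k,n}/4\) is the exponent paid for the extra codewords.

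For small \(k\), two answers have been in competition. Bukh and Cox \cite{BukhCox} built antipodal codes with correlation \(O(k^{1/2}/n)\). Balla \cite{Balla} proved that every code with \(k\le n\) has correlation \(\Omega(k^{1/3}/n)\). The first bound is best possible among antipodal codes, and the second is attained at \(k\asymp n\) by highly structured codes. These results do not say which exponent governs general codes, or where one gives way to the other. A second gap appears for \(n^{4/3}\ll k\ll n^{3/2}\), where Levenshtein's lower bound \cite{Levenshtein} has order \(k/n^2\) and the standard constructions give \(n^{-1/2}\).

Our starting point is a mechanism that Zlatanov \cite{Zlatanov} used on the other side of the orthoplex bound, for \(M<2n\). He replaces antipodal pairs \(\pm f_i\) by shifted pairs \(v\pm rf_i\). This worsens one class of correlations by a negligible amount and improves another class on a larger scale, which lowers the leading coefficient of the error probability. We give each pair its own shift and spend the improvement on removing dimensions. We then find the exact order of correlation at which this trade begins to pay.

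The outcome is that, for \(k\) at most a fixed power of \(n\),
\begin{equation}
 n\rho^{\ast}_{2n+k,n}\asymp
 \begin{cases}
 k^{1/2}, & 1\le k\le n^{1/2},\\
 n^{1/4}, & n^{1/2}\le k\le n^{3/4},\\
 k^{1/3}, & n^{3/4}\le k\le n,\\
 n^{1/3}, & n\le k\le n^{4/3},\\
 k/n, & n^{4/3}\le k\le n^{3/2},\\
 n^{1/2}, & n^{3/2}\le k.
 \end{cases}
 \label{eq:staircase}
\end{equation}

\subsection{Contributions}

Items 1--3 below, together with known bounds, prove \eqref{eq:staircase}.
\begin{enumerate}
\item \emph{Localization and the square-root converse.}
If a code with \(M\ge2n\) words has correlations at most \(\alpha\le\eps M^{-3/4}\), then all but \(O(1+(\alpha M)^2)\) of its words form nearly antipodal pairs, and \(M-2n=O(1+(\alpha M)^2)\).

\item \emph{Shifted-pair achievability.}
For \(n^{3/4}\le k\le n/128\) we construct codes with \(2n+k\) words and correlation at most \(64k^{1/3}/n\). In particular, the exponent \(3/4\) in the localization theorem cannot be improved.

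\item \emph{Achievability in the Levenshtein range.}
For \(n^{4/3}\le M\le n^{3/2}\) we obtain correlation \(O(M/n^2)\). Along a two-parameter family of binary linear codes, the constant is asymptotically optimal as well.

\item \emph{Consequences for code size and graph eigenvalues.}
The largest possible excess \(M-2n\) jumps from order \(n^{1/2}\) to order \(n^{3/4}\) when the allowed correlation crosses \(n^{-3/4}\). We also deduce bounds for binary codes just outside the Plotkin range and for the second eigenvalue of dense regular graphs.
\end{enumerate}

\subsection{Relation to Existing Theory}

Beyond \(2n\) points, exact optima have been established for special parameters; see \cite{CohnDeLaatLeijenhorst} for a list. The closest work on general parameters is that of Bukh and Cox \cite{BukhCox} and Balla \cite{Balla}. Answering a question from \cite{BukhCox}, Balla showed that correlations \(o(n^{-2/3})\) allow only \((2+o(1))n\) words. This also settled a conjecture of Tiet\"av\"ainen \cite{Tietavainen} on binary codes. Lemma~\ref{lem:cubic} is a version of Balla's cubic-trace argument in which we keep the remainder term. We combine it with Welch's bound \cite{Welch}.

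At \(M\asymp n^{4/3}\), correlation of order \(n^{-2/3}\) is attained by Sidelnikov's codes \cite{Sidelnikov} and by the generalized-quadrangle codes of Cameron, Goethals and Seidel \cite{CGS}. With Balla's bound this gives the fourth line of \eqref{eq:staircase}. The sixth line follows from the bounds of Levenshtein \cite{Levenshtein} and Weil \cite{Weil}. Neither line is new.

The character sum in Lemma~\ref{lem:projections} has classical roots. Its extreme cases correspond to the small Kasami code \cite{Kasami} and to the affine part of the elliptic-quadric two-weight code \cite{CalderbankKantor}. Cutting a quadratic form down by an additive subgroup is a device of Denniston \cite{Denniston}. We claim no novelty for evaluating this sum, and the intermediate linear codes may have appeared in another form. We have not seen them used to match Levenshtein's bound between \(n^{4/3}\) and \(n^{3/2}\).

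From \cite{Zlatanov} we take the shifted pairs and their two correlation scales. That construction has a five-point antecedent in \cite{BHS}. Our converse resembles the one in \cite{Zlatanov}: both pass to an energy, localize near the orthoplex geometry, and analyze the offsets. Localization there follows from compactness at fixed \((M,n)\). Here the dimension grows, so it needs a quantitative proof.

\subsection{Organization}

Section~\ref{sec:model} states the main theorem and the classical benchmarks. Sections~\ref{sec:energy} and~\ref{sec:localization} contain the converse, and Section~\ref{sec:construction} contains the constructions. Section~\ref{sec:matching} matches the two sides, and Section~\ref{sec:applications} gives applications. Section~\ref{sec:conclusion} records what remains open. The longer proofs are in the appendices.

\section{Code Model and Packing Problem Beyond the Orthoplex Range}
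\label{sec:model}

\subsection{Codes and the Optimal Packing Correlation}

An \emph{\(\alpha\)-code} is a finite set of unit vectors whose pairwise inner products are at most \(\alpha\). The number \(\rho^{\ast}_{M,n}\) is the least \(\alpha\) for which \(\R^n\) contains an \(\alpha\)-code with \(M\) words. It is nondecreasing in \(M\), nonincreasing in \(n\), and positive when \(M>2n\) \cite{Rankin}. We call \(k=M-2n\) the \emph{excess}.

For \(\alpha\ge0\), adjoining an antipodal pair along a new coordinate axis preserves both the \(\alpha\)-code property and the excess. Hence an \(\alpha\)-code of excess at least \(k\) in any dimension \(n'\le n\) shows that \(\rho^{\ast}_{2n+k,n}\le\alpha\). We call this step \emph{padding}.

The letters \(c,C\) denote positive absolute constants that may change from line to line. We write \(f\lesssim g\) for \(f\le Cg\), and \(f\asymp g\) when \(f\lesssim g\lesssim f\). We put \(t_-=\max\{-t,0\}\). The all-ones vector and matrix are \(\one\) and \(J\). For matrices, \(\|\cdot\|\) is the operator norm and \(\|\cdot\|_{\Fr}\) is the Frobenius norm.

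\subsection{Classical Benchmarks}

The next three facts are forms of results in \cite{BukhCox}, \cite{Levenshtein} and \cite{Weil}, respectively.

\begin{proposition}[Classical benchmarks]
\label{prop:classical}
Let \(n\ge2\).
\begin{enumerate}
\item[(a)] If \(1\le k\le n^{1/2}\), then \(\rho^{\ast}_{2n+k,n}\lesssim k^{1/2}/n\).
\item[(b)] If \(0<\alpha\le(2n)^{-1/2}\), then the size \(M\) of an \(\alpha\)-code in \(\R^n\) satisfies
\begin{equation}
 M\le\frac{(1+n\alpha)^2}{\alpha(1-n\alpha^2)}.
 \label{eq:levenshtein}
\end{equation}
\item[(c)] For each integer \(D\ge2\) there is \(C_D\) such that \(\rho^{\ast}_{M,n}\le C_Dn^{-1/2}\) for \(M\le3n^D\).
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Short derivations are included in Appendix~\ref{app:classical}.
\end{IEEEproof}

\subsection{The Order of the Optimal Packing Correlation}

Define
\begin{equation}
 \Psi(k,n)=\min\{k^{1/2},n^{1/4}\}+\min\{k^{1/3},n^{1/3}\}+\min\{k/n,n^{1/2}\}.
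 \label{eq:Psi}
\end{equation}
This function is within a factor \(3\) of the right-hand side of \eqref{eq:staircase}.

\begin{theorem}[Order of the optimal packing correlation]
\label{thm:main}
There is an absolute constant \(c>0\) such that, for all \(n\ge2\) and \(k\ge1\),
\[
 n\rho^{\ast}_{2n+k,n}\ge c\,\Psi(k,n).
\]
For each integer \(D\ge2\) there is \(C_D<\infty\) such that, for all \(n\ge2\) and \(1\le k\le n^D\),
\[
 n\rho^{\ast}_{2n+k,n}\le C_D\,\Psi(k,n).
\]
\end{theorem}

The proof is completed in Section~\ref{sec:matching}.

\subsection{How the Square-Root Law Can Fail}

This subsection is motivation and is not used in the proofs. Suppose an \(\alpha\)-code consists of \(m\) pairs \(v_i\pm f_i\), with \emph{axes} \(f_i\) and short \emph{shifts} \(v_i\). Averaging two of the four constraints between pairs \(i\) and \(j\) gives
\begin{equation}
 |f_i^\T f_j|\le\alpha-v_i^\T v_j.
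 \label{eq:room}
\end{equation}
For the \(m\) axes to fit in dimension \(m-r\), the squares of their mutual inner products must add up to at least about \(r\). With zero shifts, \eqref{eq:room} then gives \(r\lesssim(\alpha m)^2\), which is the square-root law.

Short shifts cannot substantially raise the average of the right-hand side of \eqref{eq:room}, but they can redistribute it. If \(v_i^\T v_j\) is slightly positive for most \((i,j)\) and much more negative for a few, the sum of the squares becomes far larger. In that case the shifts themselves form a code with very one-sided correlations. Section~\ref{sec:localization} shows that useful shifts of this kind do not exist for \(\alpha\ll m^{-3/4}\). Section~\ref{sec:construction} produces them for \(\alpha\asymp m^{-3/4}\).

\section{Quadratic Energy and Distance From the Cross-Polytope}
\label{sec:energy}

Throughout this section and the next, fix an \(\alpha\)-code in \(\R^n\) with \(M=2n+k\) words, where \(k\ge0\) and \(0<\alpha\le1/101\). Put
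\[
 \beta=\frac{\alpha}{1-\alpha}\le\frac1{100},\qquad \Lambda=1+\beta M,
\]
and let \(X\) be the code scaled by \((1-\alpha)^{-1/2}\).

\subsection{Slack Matrix and Quadratic Energy}

The Gram matrix of \(X\) is
\[
 G=I+\beta J-A,
\]
where the \emph{slack matrix} \(A\) is symmetric, entrywise nonnegative and zero on the diagonal. For \(B\subseteq X\), let \(G_B\) and \(A_B\) be the principal submatrices. The norm of a nonnegative symmetric matrix is its largest eigenvalue, so \(G_B\succeq0\) gives
\begin{equation}
 \|A_B\|\le1+\beta|B|\le\Lambda,\qquad \|G_B\|\le2+2\beta|B|.
 \label{eq:norms}
\end{equation}
Define the \emph{quadratic energy} and the \emph{spectral defect} of \(B\) by
\[
 \Phi_B=\|G_B-I\|_{\Fr}^2,\qquad \cD_B=\tr\bigl(G_B(G_B-2I)^2\bigr)\ge0.
\]

\begin{lemma}[Rank and cubic-trace inequalities]
\label{lem:cubic}
For every \(B\subseteq X\),
\begin{equation}
 \cD_B\le|B|-\Phi_B+4\beta|B|\Lambda^2.
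 \label{eq:cubic}
\end{equation}
Moreover,
\begin{equation}
 \Phi_X\ge M+2k,\qquad 2k+\cD_X\le4\beta M\Lambda^2\le4\Lambda^3.
 \label{eq:welch}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

The bound \(k\lesssim\Lambda^3\) in \eqref{eq:welch} is the cube-root law of \cite{Balla}. To reach the square-root law, we must bound \(\Phi_X\) by \(M+O(\Lambda^2)\).

\subsection{Blocks and the Geometric Defect}

Call \(\{x,x'\}\subseteq X\) a \emph{pair} if \(\|x+x'\|\le1/2\). Distinct vectors of \(X\) are at distance at least \(\sqrt2\), so no vector lies in two pairs. A vector in no pair is a \emph{single}. The pairs and singles partition \(X\) into \emph{blocks}. For a block \(p\) and a union of blocks \(B\), set
\[
 w_p=\sum_{x\in p}x,\qquad \Delta_B=\sum_{p\subseteq B}\|w_p\|^2,\qquad \Delta=\Delta_X.
\]
For a pair, \(w_p\) is twice the shift. Each single contributes \(1+\beta\) to \(\Delta\). Thus the \emph{geometric defect} \(\Delta\) controls both the number of singles and the total squared shift.

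\begin{proposition}[Energy cost of the geometric defect]
\label{prop:coercive}
There is an absolute constant \(c_0\in(0,1]\) such that every union of blocks \(B\) satisfies
\[
 \Phi_B\le|B|-c_0\Delta_B+5\beta\Lambda^3|B|.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

For \(B=X\) the error term can have order \(\Lambda^4\), which is too large. We therefore apply the proposition only to blocks that are far from antipodal. For those, \(|B|\) is comparable to \(\Delta_B\), and the error is absorbed once \(\beta\Lambda^3\) is small.

\section{Localization and Shift-Vector Contributions}
\label{sec:localization}

\subsection{Negative Correlations Among Short Vectors}

The energy between different blocks is controlled by the negative inner products of the vectors \(w_p\). The next lemma bounds these for vectors of unequal lengths, in any dimension.

\begin{lemma}[Negative correlations among short vectors]
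\label{lem:short}
Let \(\gamma>0\), and let \(u_1,\dots,u_m\) satisfy \(\|u_i\|^2\le2\) and \(u_i^\T u_j\le\gamma\) for \(i\ne j\). Put \(\tau=\sum_i\|u_i\|^2\) and \(\sigma=\sum_i\|u_i\|^6\). Then
\[
 \sum_{i,j}(u_i^\T u_j)_-^2\lesssim(1+\gamma m)^2+\sqrt{\tau\sigma}+\gamma m^{3/4}\tau.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

The factor \(\gamma m^{3/4}\) is the source of the threshold. It arises where two estimates cross: a weighted Levenshtein-type estimate, which is good for small \(\tau\), and a cubic-trace estimate, which is good for large \(\tau\).

\subsection{Localization Below the Threshold}

\begin{theorem}[Localization at the cross-polytope]
\label{thm:localization}
There are absolute constants \(\eps\in(0,1/101]\) and \(C\) such that every \(\alpha\)-code in \(\R^n\) with \(M=2n+k\) words, \(k\ge0\), and \(0<\alpha\le\eps M^{-3/4}\) satisfies
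\[
 k+\Delta\le C(1+\alpha M)^2.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

Below the threshold, then, an arbitrary code obeys the same law as an antipodal one, up to a constant factor. It is also close to being antipodal: the number of singles and the total squared shift are both \(O((1+\alpha M)^2)\).

\section{Multiscale Achievability Above the Threshold}
\label{sec:construction}

\subsection{Orthogonal Projections With One-Sided Entries}

We need one matrix to supply the shifts and another to mark the dimensions to be removed. The second may have large entries only where the first has large negative entries.

\begin{lemma}[A matched pair of projections]
\label{lem:projections}
Let \(q,s,h\) be powers of two with \(2\le s\le q\) and \(2\le h\le q\). Put \(m=shq^2\) and \(r=(s-1)q^2\). There are real \(m\times m\) orthogonal projections \(\Pi,\Pi'\) of rank \(r\) such that
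\[
 \Pi\Pi'=0,\qquad \Pi_{ii}=\Pi'_{ii}=r/m,\qquad |\Pi'_{ij}|=|\Pi_{ij}|,
\]
and
\begin{equation}
 m\Pi_{ij}\in\{q,\ 0,\ -(s-1)q,\ -q^2\}\qquad(i\ne j).
 \label{eq:values}
\end{equation}
Moreover, \(m\Pi\) is the Gram matrix of the \(\pm1\) image of a binary linear code of length \(r\).
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:constructions}.
\end{IEEEproof}

\subsection{The Shifted-Pair Construction}

Take \(s=q\) and \(16\le h\le q\) in Lemma~\ref{lem:projections}. With \(e_1,\dots,e_m\) the standard basis of \(\R^m\), define
\begin{equation}
 v_i=3\Pi e_i,\qquad f_i=(I-\Pi')e_i,\qquad x_i^{\pm}=v_i\pm f_i.
 \label{eq:shifted}
\end{equation}

\begin{proposition}[Shifted-pair achievability]
\label{prop:shifted}
After normalization, the \(2m=2hq^3\) vectors in \eqref{eq:shifted} form a \((16q/m)\)-code in dimension \(m-r\). Its excess is \(2r\ge q^3\).
\end{proposition}
\begin{IEEEproof}
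See Appendix~\ref{app:constructions}.
\end{IEEEproof}

The two scales are visible in \eqref{eq:values}. Correlations that vanish in the cross-polytope either rise by \(O(q/m)\) or fall by order \(q^2/m\). For \(h=q\), we have \(\alpha=16q^{-3}\le27M^{-3/4}\) and \(\alpha M=32q\), while the excess is at least \(q^3\). So Theorem~\ref{thm:localization} becomes false if \(\eps\) is replaced by \(27\).

\subsection{Codes in the Levenshtein Range}

For larger sizes, the normalized shifts serve as the code.

\begin{corollary}[Achievability in the Levenshtein range]
\label{cor:dense}
Let \(2\le s\le q\) be powers of two and let \(r=(s-1)q^2\). There is a \((q/r)\)-code with \(sq^3\) words in \(\R^r\). It is the image of a binary linear code of length \(r\) and minimum distance at least \((r-q)/2\).
\end{corollary}
\begin{IEEEproof}
Take \(h=q\) in Lemma~\ref{lem:projections}. The matrix \((m/r)\Pi\) has unit diagonal, and its other entries are at most \(q/r\).
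\end{IEEEproof}

\section{Order Extraction by Matching Bounds}
\label{sec:matching}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Write \(M=2n+k\) and \(\alpha=\rho^{\ast}_{M,n}>0\).

\emph{Converse.} Since \(\Psi\le3n\), we may assume \(\alpha\le1/101\). We bound \(n\alpha\) from below by a multiple of each term of \eqref{eq:Psi}.

The first two terms are constant for \(k\ge n\). By monotonicity it suffices to treat them for \(k\le n\), where \(\beta M\asymp n\alpha\). By \eqref{eq:welch}, \(k\le2\beta M(1+\beta M)^2\), and hence
\[
 n\alpha\gtrsim k^{1/3}\ge1.
\]
If \(\alpha>\eps M^{-3/4}\), then \(n\alpha\gtrsim n^{1/4}\). Otherwise Theorem~\ref{thm:localization} gives \(k\lesssim(1+\alpha M)^2\lesssim(n\alpha)^2\). In both cases \(n\alpha\gtrsim\min\{k^{1/2},n^{1/4}\}\).

For the third term, let \(k\ge1\) be arbitrary. If \(\alpha>(2n)^{-1/2}\), then \(n\alpha\gtrsim n^{1/2}\). Otherwise \eqref{eq:levenshtein} and \(n\alpha\gtrsim1\) give \(M\lesssim n^2\alpha\), so \(n\alpha\gtrsim k/n\).

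\emph{Achievability.} Since \(\alpha\le1\le\Psi\), we may assume that \(n\) is large. The following cases cover \(1\le k\le n^D\).
\begin{enumerate}
\item If \(k\le n^{1/2}\), use Proposition~\ref{prop:classical}(a).

\item Suppose \(n^{3/4}\le k\le n/128\). Let \(q\) be the least power of two with \(q^3\ge k\). Then \(q^3\le8k\le n/16\) and \(q^4\ge n\). Let \(h\) be the largest power of two with \(hq^3\le n\). Then \(16\le h\le q\) and \(n/2<hq^3\le n\). Proposition~\ref{prop:shifted} and padding give \(\alpha\le32q/n\le64k^{1/3}/n\).

\item If \(n^{1/2}\le k\le n^{3/4}\), apply case 2 with excess \(\lceil n^{3/4}\rceil\) and delete words. This gives \(n\alpha\lesssim n^{1/4}\).

\item Suppose \(n^{4/3}\le M\le n^{3/2}/6\). Let \(q\) be the least power of two with \(q\ge2M/n\). Then \(q\le4M/n\), \(q^2\le n/2\) and \(q^3\ge n\). Let \(s\) be the largest power of two with \(sq^2\le n\), so that \(2\le s\le q\). The code of Corollary~\ref{cor:dense} has \(sq^3\ge nq/2\ge M\) words and dimension \(r\in[n/4,n]\). Hence \(n\alpha\le4q\le16M/n\lesssim k/n\).

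\item If \(k\ge n/128\) and \(M\le n^{4/3}\), apply case 4 with size \(\lceil n^{4/3}\rceil\) and delete words. This gives \(n\alpha\lesssim n^{1/3}\lesssim\Psi\).

\item If \(M\ge n^{3/2}/6\), then \(\Psi\gtrsim n^{1/2}\), and Proposition~\ref{prop:classical}(c) applies.
\end{enumerate}
This proves both bounds.
\end{IEEEproof}

Table~\ref{tab:status} shows which side of each range is supplied here.

\begin{table}[!ht]
\caption{Order of \(n\rho^{\ast}_{2n+k,n}\), with the earlier bounds known to us.}
\label{tab:status}
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\hline
Range of \(k\) & Earlier lower bound & Earlier upper bound & True order\\
\hline
\([1,n^{1/2}]\) & \(k^{1/3}\) & \(k^{1/2}\) & \(k^{1/2}\)\\
\([n^{1/2},n^{3/4}]\) & \(k^{1/3}\) & \(\min\{k^{1/2},n^{1/3}\}\) & \(n^{1/4}\)\\
\([n^{3/4},n]\) & \(k^{1/3}\) & \(n^{1/3}\) & \(k^{1/3}\)\\
\([n,n^{4/3}]\) & \(n^{1/3}\) & \(n^{1/3}\) & \(n^{1/3}\)\\
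\([n^{4/3},n^{3/2}]\) & \(k/n\) & \(n^{1/2}\) & \(k/n\)\\
\([n^{3/2},n^{D}]\) & \(n^{1/2}\) & \(n^{1/2}\) & \(n^{1/2}\)\\
\hline
\end{tabular}
\end{table}

\section{Application to Code Size, Binary Codes, and Regular Graphs}
\label{sec:applications}

\subsection{Two Jumps in the Maximum Code Size}

Let \(\cN(n,\alpha)\) be the largest size of an \(\alpha\)-code in \(\R^n\).

\begin{corollary}[Maximum excess at a given correlation]
\label{cor:size}
There are absolute constants \(c,C>0\) such that
\[
 \cN(n,\alpha)-2n\asymp
 \begin{cases}
 (n\alpha)^2, & Cn^{-1}\le\alpha\le cn^{-3/4},\\
 (n\alpha)^3, & Cn^{-3/4}\le\alpha\le cn^{-2/3},\\
 n^2\alpha, & Cn^{-2/3}\le\alpha\le cn^{-1/2}.
 \end{cases}
\]
The upper bound in the first line holds for all \(0<\alpha\le cn^{-3/4}\).
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:main}, a feasible excess \(k\ge1\) satisfies \(\Psi(k,n)\lesssim n\alpha\). For small \(c\), this forces \(k^{1/2}\), \(k^{1/3}\) or \(k/n\) to be \(O(n\alpha)\) in the three respective ranges. Conversely, every \(k\le n^2\) with \(C_2\Psi(k,n)\le n\alpha\) is feasible. For large \(C\), the integer part of a small constant multiple of the stated order is positive and satisfies this inequality.
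\end{IEEEproof}

Near \(\alpha=n^{-3/4}\), a constant-factor increase of \(\alpha\) therefore raises the excess from order \(n^{1/2}\) to order \(n^{3/4}\). The second jump, from \(n\) to \(n^{4/3}\) near \(\alpha=n^{-2/3}\), already follows from \cite{Balla,CGS}.

\subsection{Binary Codes Just Outside the Plotkin Range}

Let \(\cN_2(n,d)\) be the largest size of a binary code of length \(n\) and minimum distance \(d\), and put \(t=n-2d\). The \(\pm1\) map gives \(\cN_2(n,d)\le\cN(n,t/n)\).

\begin{corollary}[Binary codes]
\label{cor:binary}
If \(1\le t\le cn^{1/4}\), then \(\cN_2(n,d)\le2n+Ct^2\). If \(4\le s\le q\) are powers of two, \(n=(s-1)q^2\) and \(t=q\), then
\[
 sq^3\le\cN_2(n,d)\le\cN(n,t/n)\le
 \Bigl(1+\frac1q\Bigr)^2\Bigl(1+\frac1{s(s-2)}\Bigr)sq^3.
\]
\end{corollary}
\begin{IEEEproof}
The first claim follows from Corollary~\ref{cor:size}. For the second, use Corollary~\ref{cor:dense} and then \eqref{eq:levenshtein} with \(n\alpha=q\) and \(n\alpha^2=1/(s-1)\).
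\end{IEEEproof}

The first claim improves the bound \(2n+O(t^3)\) that follows from \cite{Balla}. The second shows that, as \(s\to\infty\), these linear codes are asymptotically optimal even among spherical codes. Taking \(s=q^{\theta+o(1)}\) with \(0<\theta\le1\) realizes every size exponent \((3+\theta)/(2+\theta)\) in \([4/3,3/2)\).

\subsection{The Second Eigenvalue of Dense Regular Graphs}

A \(d\)-regular graph on \(v\) vertices with \(v^{2/3}\le d\le v^{3/4}\) has second largest adjacency eigenvalue \(\Omega(v/d)\) \cite{BRST}. The same family attains this order. In Appendix~\ref{app:constructions}, take \(h=q\) and form the Cayley graph of the character group of \(\Gamma\) generated by the characters \(\psi_{a,u}\). It has \(v=sq^3\) vertices and degree \(d=(s-1)q^2\). Its eigenvalues are the sums \(\Sigma(g)\), so the second largest is at most \(q\le v/d\). As \(s\) runs from \(2\) to \(q\), the degree passes through every order between \(v^{2/3}\) and \(v^{3/4}\).

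\section{Conclusion}
\label{sec:conclusion}

We have determined the optimal packing correlation of spherical codes of polynomial size up to constant factors. Below a small multiple of \(n^{-3/4}\), a code with at least \(2n\) words is a perturbed cross-polytope, and its excess is at most quadratic in \(n\alpha\). Above a large multiple of \(n^{-3/4}\), shifting the antipodal pairs on two scales makes the excess cubic. Between \(n^{-2/3}\) and \(n^{-1/2}\), the shifts alone give codes of the order allowed by Levenshtein's bound.

Our results give sharp constants only for the parameters of Corollary~\ref{cor:binary}. They do not determine the growth of \(C_D\) with \(D\), and so they do not cover superpolynomial sizes. The shifted pairs are not binary, and we do not know whether binary codes show the jump at \(n^{-3/4}\).

\appendices

\section{Proofs of the Classical Benchmarks}
\label{app:classical}

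\begin{IEEEproof}[Proof of Proposition~\ref{prop:classical}]
In (a) and (c) we may assume that \(n\) is large.

(a) Choose a power of two \(q\) with \(k<q\le2k\), and put \(t=\lfloor n/q\rfloor\). Then \(tq\ge n/2\) and \(t\sqrt q\ge2\). The Sylvester--Hadamard matrix \(Z\) of order \(q\) is symmetric, with eigenvalues \(\pm\sqrt q\) of multiplicity \(q/2\) each. Hence \(I-(t\sqrt q)^{-1}Z\otimes J_t\) is the Gram matrix of \(tq\) vectors in dimension \(tq-q/2\). Normalize them and adjoin their negatives. The resulting code has excess \(q\) and correlations at most \(1/(t\sqrt q-1)\le4\sqrt q/n\). Now pad.

(b) Put \(\gamma=1/(n\alpha)\ge2\alpha\) and
\[
 f(t)=(t-\alpha)(t+\gamma)^2=t^3+(2\gamma-\alpha)t^2+\gamma(\gamma-2\alpha)t-\alpha\gamma^2.
\]
Sum \(f\) over all \(M^2\) entries \(t\) of the Gram matrix. Off-diagonal terms are nonpositive, so the sum is at most \(M(1+\gamma)^2\). The Gram matrix and its entrywise cube are positive semidefinite, so \(\sum t\ge0\) and \(\sum t^3\ge0\). The rank bound gives \(\sum t^2\ge M^2/n\). The sum is therefore at least
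\[
 M^2\Bigl(\frac{2\gamma-\alpha}{n}-\alpha\gamma^2\Bigr)=M^2\,\frac{1-n\alpha^2}{n^2\alpha},
\]
which proves \eqref{eq:levenshtein}.

(c) Choose a prime \(p\in[n/4,n/2]\). To each polynomial \(f\) over \(\F_p\) with \(f(0)=0\) and degree at most \(D+1<p\), assign the unit vector \(p^{-1/2}(e^{2\pi if(x)/p})_{x\in\F_p}\) in \(\mathbb C^p\cong\R^{2p}\). Weil's bound \cite{Weil} states that \(|\sum_xe^{2\pi ig(x)/p}|\le(\deg g-1)\sqrt p\) when \(1\le\deg g<p\). Hence these \(p^{D+1}\ge3n^D\) vectors have correlations at most \(D/\sqrt p\).
\end{IEEEproof}

\section{Energy and Localization Proofs}
\label{app:converse}

\subsection{Rank and Cubic-Trace Inequalities}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cubic}]
Put \(b=|B|\) and \(T=I-G_B=A_B-\beta J\). Then
\[
 \cD_B=\tr\bigl((I-T)(I+T)^2\bigr)=b+\tr T-\Phi_B-\tr T^3.
\]
Here \(\tr T=-\beta b\le0\). Since \(A_B\) is entrywise nonnegative, \eqref{eq:norms} gives
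\[
 \tr T^3=\tr A_B^3-3\beta\,\one^\T A_B^2\one+3\beta^2b\,\one^\T A_B\one-(\beta b)^3
 \ge-4\beta b\Lambda^2.
\]
This proves \eqref{eq:cubic}. The matrix \(G\) has rank at most \(n\), so \(\tr G^2\ge(\tr G)^2/n\). Since \(\tr G\ge M\ge2n\),
\[
 \Phi_X=M+\tr G^2-2\tr G\ge M+\tr G\Bigl(\frac{\tr G}{n}-2\Bigr)\ge M+\frac{Mk}{n}\ge M+2k.
\]
Inserting this into \eqref{eq:cubic} with \(B=X\) completes the proof.
\end{IEEEproof}

\subsection{Energy Cost of the Geometric Defect}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:coercive}]
We may assume that \(B\) is nonempty. Put \(b=|B|\), \(\ell=\beta b\le\Lambda\), and
\[
 \cE=\cD_B+\ell\Lambda^3.
\]
By \eqref{eq:cubic}, \(\cE\le b-\Phi_B+5\ell\Lambda^3\). It is therefore enough to prove \(\Delta_B\lesssim\cE\).

\emph{Step 1: \(A_B\) is nearly an involution.}
Let \(g\) run over the eigenvalues of \(G_B\). They lie in \([0,2+2\ell]\) by \eqref{eq:norms}. The function \(g\max\{g-2,0\}^2\) is nondecreasing on \([0,\infty)\), so Cauchy interlacing and \eqref{eq:welch} give
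\[
 \sum_{g>2}g(g-2)^2\le\cD_X\le4\Lambda^3.
\]
With \(T=I-G_B\), it follows that
\[
 \|T^2-I\|_{\Fr}^2=\sum_g g^2(g-2)^2\le2\cD_B+2\ell\sum_{g>2}g(g-2)^2\le8\cE.
\]
Also \(A_B^2-T^2=\beta(A_BJ+JA_B)-\beta^2bJ\) has Frobenius norm at most \(2\ell\Lambda+\ell^2\le3\ell\Lambda\), and \((3\ell\Lambda)^2\le9\cE\). Hence
\begin{equation}
 \|A_B^2-I\|_{\Fr}^2\le36\,\cE.
 \label{eq:involution}
\end{equation}

\emph{Step 2: \(A_B\) is nearly a matching.}
For \(x\in B\), put
\[
 d_x=\sum_{y\in B}A_{xy}^2,\qquad \mu_x=\max_{y\in B}A_{xy},\qquad
 \phi_x=(d_x-1)^2+d_x(d_x-\mu_x^2).
\]
The diagonal entries of \(A_B^2\) are the \(d_x\). By nonnegativity,
\[
 \sum_{y\ne z}\bigl((A_B^2)_{yz}\bigr)^2\ge\sum_{x\in B}\sum_{y\ne z}A_{xy}^2A_{xz}^2
 \ge\sum_{x\in B}d_x(d_x-\mu_x^2),
\]
where \(y,z\) range over \(B\). Thus \(\sum_x\phi_x\le36\cE\) by \eqref{eq:involution}.

For \(x\ne y\) we have \(A_{xy}=1+2\beta-\|x+y\|^2/2\). So \(\{x,y\}\) is a pair exactly when \(A_{xy}\ge7/8+2\beta\). Let \(P\) be the adjacency matrix of the matching formed by the pairs in \(B\).

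If \(x\) is a single, then \(\mu_x\le0.9\). We get \(\phi_x\ge0.01\) when \(d_x\le0.9\), and \(\phi_x\ge0.09\,d_x\) otherwise. In both cases \(1+d_x\lesssim\phi_x\), and row \(x\) of \(A_B-P\) has squared norm \(d_x\).

If \(x\) lies in a pair, then \(\mu_x\ge7/8\) is the entry at its partner. Put \(\delta=d_x-\mu_x^2\in[0,d_x]\). Since \(d_x\ge3/4\), we have \(\delta\le2\phi_x\). Moreover,
\[
 (\mu_x-1)^2\le(\mu_x^2-1)^2\le2(d_x-1)^2+2\delta^2\le2\phi_x.
\]
Row \(x\) of \(A_B-P\) therefore has squared norm \((\mu_x-1)^2+\delta\le4\phi_x\). Summing over \(x\),
\begin{equation}
 \#\{\text{singles in }B\}+\|A_B-P\|_{\Fr}^2\lesssim\cE.
 \label{eq:matching}
\end{equation}

\emph{Step 3: the shifts are small.}
Let \(S\) be the orthogonal projection of \(\R^B\) onto the span of the indicator vectors of the pairs in \(B\). Then
\[
 \sum_{\text{pairs }p\subseteq B}\|w_p\|^2=2\tr(G_BS).
\]
Since \((I-P)S=0\), we have \(G_BS=(\beta J-(A_B-P))S\). By \eqref{eq:matching},
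\[
 \tr(G_B^2S)=\|G_BS\|_{\Fr}^2\le2\ell^2+2\|A_B-P\|_{\Fr}^2\lesssim\cE.
\]
For \(g\ge0\) we have \(g\le g^2+g(g-2)^2\). Hence \(\tr(G_BS)\le\tr(G_B^2S)+\cD_B\lesssim\cE\). Each single adds \(1+\beta\) to \(\Delta_B\), so \eqref{eq:matching} now gives \(\Delta_B\lesssim\cE\).
\end{IEEEproof}

\subsection{Negative Correlations Among Short Vectors}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:short}]
Write \(\nu_{ij}=(u_i^\T u_j)_-\) and \(R=\sum_{i,j}\nu_{ij}^2\). We may assume \(\tau>0\).

\emph{First estimate.} For positive weights \(a_i\), expand the inequalities \(\|\sum_ia_iu_i\|^2\ge0\) and \(\|\sum_ia_i^{-1}u_i^{\otimes3}\|^2\ge0\). This gives
\begin{align*}
 \sum_{i,j}a_ia_j\nu_{ij}&\le\sum_ia_i^2\|u_i\|^2+\gamma\Bigl(\sum_ia_i\Bigr)^2,\\
 \sum_{i,j}\frac{\nu_{ij}^3}{a_ia_j}&\le\sum_i\frac{\|u_i\|^6}{a_i^2}+\gamma^3\Bigl(\sum_i\frac1{a_i}\Bigr)^2.
\end{align*}
By the AM--GM inequality, the two left-hand sides add up to at least \(2R\). Choose \(a_i=\sqrt\gamma+t\|u_i\|^2\) with \(t>0\). The four terms on the right are then at most
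\[
 2\gamma\tau+2t^2\sigma,\qquad 2(\gamma m)^2+2t^2\gamma\tau^2,\qquad \tau/t^2,\qquad (\gamma m)^2.
\]
Use \(\tau\le2m\) in the first term and take \(t^4=\tau/(\sigma+\gamma\tau^2)\). We obtain
\begin{equation}
 R\lesssim(1+\gamma m)^2+\sqrt{\tau(\sigma+\gamma\tau^2)}.
 \label{eq:first}
\end{equation}

\emph{Second estimate.} Let \(W\) be the Gram matrix of the \(u_i\), and let \(Y=\diag(\|u_i\|^2)+\gamma J\). Both matrices are positive semidefinite, and \(Y-W\) is entrywise nonnegative. Hence
\[
 0\le\tr(Y-W)^3=\tr Y^3-3\tr(Y^2W)+3\tr(YW^2)-\tr W^3.
\]
Let \(\|\cdot\|_3\) be the Schatten \(3\)-norm. Since \(\tr(Y^2W)\ge0\), H\"older's inequality gives \(\|W\|_3^3\le\|Y\|_3^3+3\|Y\|_3\|W\|_3^2\). Therefore
\[
 \|W\|_3\le4\|Y\|_3\le4(\sigma^{1/3}+\gamma m).
\]
By the Cauchy--Schwarz inequality applied to the eigenvalues of \(W\),
\begin{equation}
 R\le\tr W^2\le\sqrt{\tr W\,\tr W^3}\lesssim\sqrt{\tau\bigl(\sigma+(\gamma m)^3\bigr)}.
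 \label{eq:second}
\end{equation}

Finally, a minimum is at most a geometric mean, so
\[
 \min\{\gamma\tau^2,(\gamma m)^3\}\le\gamma^2m^{3/2}\tau.
\]
The better of \eqref{eq:first} and \eqref{eq:second} now yields the lemma.
\end{IEEEproof}

\subsection{Localization Below the Threshold}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:localization}]
Let \(\vartheta\in(0,1)\) be a constant to be chosen. Until it is chosen, \(C\) does not depend on \(\vartheta\). Call a block \(p\) \emph{heavy} if \(\|w_p\|^2>\vartheta^3\), and \emph{light} otherwise. Every single is heavy. The union \(B\) of the heavy blocks satisfies \(|B|\le2\vartheta^{-3}\Delta\). Since \(\beta\le2\alpha\), the hypothesis gives
\begin{equation}
 \beta M^{3/4}\le2\eps,\qquad
 \beta\Lambda^3\le4\beta+4(\beta M^{3/4})^4\le16\eps.
 \label{eq:small}
\end{equation}
We split the sum \(\Phi_X=\|G-I\|_{\Fr}^2\) into three parts.

\emph{Entries with both indices in \(B\).} By Proposition~\ref{prop:coercive} and \eqref{eq:small}, they contribute
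\begin{equation}
 \Phi_B\le|B|-c_0\Delta_B+C\eps\vartheta^{-3}\Delta.
 \label{eq:part1}
\end{equation}

\emph{Entries within one light pair.} For such a pair \(p=\{y,z\}\), the number \(-y^\T z=1+\beta-\|w_p\|^2/2\) lies in \([0,1+\beta]\). So \((y^\T z)^2\le(1+\beta)^2-\|w_p\|^2/2\), and the pair contributes
\[
 2\beta^2+2(y^\T z)^2\le2-\|w_p\|^2+5\beta.
\]
All light pairs together contribute at most
\begin{equation}
 (M-|B|)-(\Delta-\Delta_B)+5\Lambda.
 \label{eq:part2}
\end{equation}

\emph{Entries between distinct blocks, not both heavy.} For any distinct blocks \(p,p'\),
\[
 0\le\sum_{x\in p,\ x'\in p'}A_{xx'}=|p|\,|p'|\,\beta-w_p^\T w_{p'}.
\]
In particular \(w_p^\T w_{p'}\le4\beta\). Since \((x^\T x')^2\le\beta^2+A_{xx'}^2\), we also have
\[
 \sum_{x\in p,\ x'\in p'}(x^\T x')^2
 \le4\beta^2+\bigl(4\beta+(w_p^\T w_{p'})_-\bigr)^2
 \le36\beta^2+2(w_p^\T w_{p'})_-^2.
\]
Set \(u_p=\vartheta w_p\) for heavy blocks and \(u_p=w_p\) for light blocks. These at most \(M\) vectors satisfy the hypotheses of Lemma~\ref{lem:short} with \(\gamma=4\beta\). Each of them has \(\|u_p\|^6\le2\vartheta^6\|w_p\|^2\), so \(\tau\le\Delta\) and \(\sigma\le2\vartheta^6\Delta\). If \(p\) and \(p'\) are not both heavy, then \((w_p^\T w_{p'})_-^2\le\vartheta^{-2}(u_p^\T u_{p'})_-^2\). By Lemma~\ref{lem:short} and \eqref{eq:small}, the third part is at most
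\begin{equation}
 C\vartheta^{-2}\bigl(\Lambda^2+\vartheta^3\Delta+\eps\Delta\bigr).
 \label{eq:part3}
\end{equation}

Add \eqref{eq:part1}--\eqref{eq:part3}, use \(c_0\le1\), and compare with \(\Phi_X\ge M+2k\). This gives
\[
 2k+c_0\Delta\le C\vartheta^{-2}\Lambda^2+C\bigl(\vartheta+\eps\vartheta^{-3}\bigr)\Delta.
\]
Choose \(\vartheta\), and then \(\eps\), so that the last term is at most \(c_0\Delta/2\). Since \(\Lambda\le2(1+\alpha M)\), the theorem follows.
\end{IEEEproof}

\section{Proofs for the Multiscale Constructions}
\label{app:constructions}

\subsection{The Matched Projections}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:projections}]
Let \(F=\F_q\) and \(E=\F_{q^2}\). Write \(\Tr(u)=u+u^q\) and \(\Nm(u)=u^{q+1}\) for the trace and norm from \(E\) to \(F\). Fix a nontrivial additive character \(\chi\colon F\to\{\pm1\}\). Choose additive subgroups \(U,H\subseteq F\) of orders \(s\) and \(h\), and let \(U^\perp=\{x\in F:\chi(ax)=1\text{ for all }a\in U\}\). The group
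\[
 \Gamma=(F/U^\perp)\times E\times H
\]
has order \(m\). For \(a\in U\setminus\{0\}\) and \(u\in E\), define a character of \(\Gamma\) by
\[
 \psi_{a,u}(x,y,z)=\chi\bigl(ax+\Tr(uy)+z\Nm(u)/a\bigr).
\]
Let \(\eta\) be a nontrivial character of \(H\), regarded as a character of \(\Gamma\). The restriction of \(\psi_{a,u}\) to \(z=0\) is nontrivial and determines \((a,u)\). Hence the \(2r\) characters \(\psi_{a,u}\) and \(\eta\psi_{a,u}\) are distinct. They are therefore mutually orthogonal \(\pm1\) vectors in \(\R^\Gamma\).

Let \(\Pi\) and \(\Pi'\) be the orthogonal projections onto the spans of the first and the second family. With \(\Sigma(g)=\sum_{a,u}\psi_{a,u}(g)\),
\[
 m\Pi_{gg'}=\Sigma(g-g'),\qquad m\Pi'_{gg'}=\eta(g-g')\,\Sigma(g-g').
\]
The map \(g\mapsto(\psi_{a,u}(g))_{a,u}\) is a homomorphism into \(\{\pm1\}^r\) whose images have Gram matrix \(m\Pi\). This gives every claim except \eqref{eq:values}, for which we evaluate \(\Sigma(x,y,z)\) at nonzero points.

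Suppose \(z=0\). If \(y\ne0\), the sum over \(u\) vanishes. If \(y=0\), then \(x\notin U^\perp\), and \(\Sigma=q^2\sum_{a\in U\setminus\{0\}}\chi(ax)=-q^2\).

Suppose \(z\ne0\). The norm takes each value in \(F\setminus\{0\}\) exactly \(q+1\) times. So, for \(\lambda\in F\setminus\{0\}\),
\[
 \sum_{u\in E}\chi(\lambda\Nm(u))=1-(q+1)=-q.
\]
In characteristic two,
\[
 \lambda\Nm(u)+\Tr(uy)=\lambda\Nm(u+y^q/\lambda)+\Nm(y)/\lambda.
\]
Taking \(\lambda=z/a\) and summing over \(u\) gives
\[
 \Sigma(x,y,z)=-q\sum_{a\in U\setminus\{0\}}\chi\bigl(a(x+\Nm(y)/z)\bigr).
\]
The last sum equals \(s-1\) or \(-1\). Hence \(\Sigma(x,y,z)\in\{-(s-1)q,\,q\}\).
\end{IEEEproof}

\subsection{The Shifted Pairs}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:shifted}]
Since \(\Pi'\Pi=0\), all vectors in \eqref{eq:shifted} lie in the kernel of \(\Pi'\), which has dimension \(m-r\). We have
\[
 v_i^\T v_j=9\Pi_{ij},\qquad v_i^\T f_j=3\Pi_{ij},\qquad f_i^\T f_j=\delta_{ij}-\Pi'_{ij}.
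\]
For signs \(\zeta,\zeta'\in\{\pm1\}\), it follows that
\begin{equation}
 (x_i^{\zeta})^\T x_j^{\zeta'}=(9+3\zeta+3\zeta')\Pi_{ij}+\zeta\zeta'(\delta_{ij}-\Pi'_{ij}).
 \label{eq:gram}
\end{equation}
For \(i=j\), this gives
\[
 \|x_i^{\zeta}\|^2=1+(8+6\zeta)\frac rm\ge1,\qquad
 (x_i^{+})^\T x_i^{-}=\frac{10r}{m}-1<0,
\]
because \(r/m<1/h\le1/16\). For \(i\ne j\), we have \(\Pi'_{ij}=\pm\Pi_{ij}\), so \eqref{eq:gram} equals \(\Pi_{ij}\) times a number in \([2,16]\). By \eqref{eq:values}, it is at most \(16q/m\). All the vectors have norm at least one, so this upper bound survives normalization. The excess is \(2m-2(m-r)=2(q-1)q^2\ge q^3\).
\end{IEEEproof}

\end{document}
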